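\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}

\title{A linear kernel for Hamiltonicity\\ below Dirac's and Woodall's conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Dirac's theorem, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. Jansen, Kozma, and Nederlof showed that Hamiltonicity can be decided in time $2^{O(k)}n^{O(1)}$ when the minimum degree is $n/2-k$. They asked for a polynomial kernel and for an extension to digraphs. Fomin, Golovach, Sagunov, and Simonov later obtained the same running time when, in addition, $k$ vertices may have arbitrary degree.

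We answer both questions. Suppose that in a digraph, apart from $k$ exceptional vertices, $d^+(u)+d^-(v)\ge n-k$ holds whenever the arc $uv$ is missing. We compute in polynomial time an equivalent instance with $O(k)$ vertices. This covers the relaxed conditions of Dirac, Ore, and Woodall. We also show that the result does not extend to the other classical degree conditions. Unless $\collapse$, there is no polynomial kernel below P\'osa's condition or below Ghouila-Houri's total degree condition, and the problem is $\mathsf{NP}$-complete at distance two from the directed form of P\'osa's condition.
\end{abstract}

\section{Introduction}

In the \HC{} problem we must decide whether a graph or digraph has a cycle through all of its $n$ vertices. The problem is $\mathsf{NP}$-complete~\cite{Karp}, but large degrees guarantee a positive answer. For graphs with $n\ge3$, Dirac~\cite{Dirac} proved that minimum degree $n/2$ suffices, and Ore~\cite{Ore} that $d(u)+d(v)\ge n$ for all non-adjacent $u,v$ suffices. Both results are special cases of a theorem of Woodall~\cite{Woodall}: a digraph is Hamiltonian if $d^+(u)+d^-(v)\ge n$ for all distinct $u,v$ such that $uv$ is not an arc.

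Jansen, Kozma, and Nederlof~\cite{JKN} studied graphs that narrowly fail Dirac's condition. When $n-k$ vertices have degree at least $n/2$, they obtained a \emph{kernel} with $3k$ vertices, that is, an equivalent instance of this order computable in polynomial time. When all degrees are at least $n/2-k$, they gave an algorithm with running time $O(30^{6k}n^3)$. They conjectured that time $2^{O(k)}n^{O(1)}$ suffices when the two relaxations are combined, and this was proved by Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS}. To our knowledge, two further questions from~\cite{JKN} have remained open. Is there a polynomial kernel for minimum degree $n/2-k$? Do the results extend to the directed versions of Dirac's and Ore's theorems?

We answer both questions with one theorem: there is a kernel with $O(k)$ vertices for digraphs in which all but $k$ vertices satisfy Woodall's condition up to an error of $k$.

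The arguments of~\cite{JKN} rest on the Bondy--Chv\'atal closure~\cite{BC}, a tool for undirected graphs. We work instead with \emph{holes}. A hole is a pair $(X,Y)$ of nonempty, possibly overlapping vertex sets with no arc from $X$ to $Y$. Its \emph{size} is $|X|+|Y|$, and a largest hole can be found by bipartite matching. Set the exceptional vertices aside. If all holes are smaller than $n$ by a large multiple of $k$, we show that the rest of the digraph can be made complete without changing the answer. If there is a larger hole $(X,Y)$, then the degree condition forces almost all arcs from $X$ to the complement of $Y$, and almost all arcs from the complement of $X$ to $Y$. After $O(k)$ more vertices are set aside, these two blocks can be made complete. In both cases only $O(k)$ arcs of a Hamiltonian cycle lie outside the complete blocks, and a second matching computation selects $O(k)$ vertices that can host these arcs.

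\subsection{Statement of results}

Throughout, $k$ is a positive integer. Our main result is the following.

\begin{theorem}\label{thm:kernel}
Let $D$ be an $n$-vertex digraph with a set $B$ of at most $k$ vertices such that
\begin{equation}\label{eq:woodall}
d^+(u)+d^-(v)\ge n-k
\end{equation}
for all distinct $u,v\notin B$ for which $uv$ is not an arc. There is a deterministic polynomial-time algorithm that, given only $D$, outputs a digraph on $O(k)$ vertices that is Hamiltonian if and only if $D$ is.
\end{theorem}

If $n-k$ vertices have indegree and outdegree at least $n/2-k$, then the hypothesis holds with $2k$ in place of $k$. An undirected graph can be treated as a digraph by directing each edge both ways, and the output can be made undirected by the standard reduction that triples the number of vertices~\cite{Karp}. Running the Bellman--Held--Karp algorithm~\cite{Bellman,HK} on the kernel, we obtain the following.

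\begin{corollary}\label{cor:dirac}
For graphs in which at least $n-k$ vertices have degree at least $n/2-k$, \HC{} has a kernel with $O(k)$ vertices. For these graphs, and for all digraphs as in Theorem~\ref{thm:kernel}, it can be decided in deterministic time $2^{O(k)}+n^{O(1)}$.
\end{corollary}

Every graph satisfies the hypothesis with $k=n$. By a theorem of Jansen and Pieterse~\cite{JP}, a kernel with $O(k^{2-\eps})$ bits, and hence one with $O(k^{1-\eps})$ vertices, would therefore imply $\collapse$.

A linear kernel also lets us use any faster algorithm for the unrestricted problem. Building on recent preprints that refute the exponential-time hypothesis, Ajaykrishnan, Lokshtanov, Saurabh, and Xue~\cite{ALSX} give a randomized algorithm for digraphs with running time $2^{O(n/\log^{\alpha}n)}$, for every fixed $0<\alpha<1/2$. Given their result, Theorem~\ref{thm:kernel} yields randomized time $2^{O(k/\log^{\alpha}k)}+n^{O(1)}$, which is subexponential in $k$. None of our proofs depend on these preprints.

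The main ingredient of the kernel is a new sufficient condition for Hamiltonicity. Call an $n$-vertex digraph \emph{$k$-Woodall} if \eqref{eq:woodall} holds for all distinct $u,v$ such that $uv$ is not an arc.

\begin{theorem}\label{thm:structure}
There is an absolute constant $c\in\mathbb N$ such that every $n$-vertex $k$-Woodall digraph in which all holes have size at most $n-ck$ is Hamiltonian.
\end{theorem}

One would like to have Theorem~\ref{thm:kernel} for the remaining classical degree conditions as well. P\'osa~\cite{Posa} proved that a graph with degrees $d_1\le\dots\le d_n$ is Hamiltonian if $d_i\ge i+1$ for all $i<n/2$. Ghouila-Houri~\cite{GH} proved that a strongly connected digraph is Hamiltonian if $d^+(v)+d^-(v)\ge n$ for all $v$. Below these conditions even a polynomial kernel is unlikely.

\begin{theorem}\label{thm:nokernel}
Unless $\collapse$, \HC{} parameterized by $k$ has no polynomial kernel on either of the following classes:
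\begin{enumerate}
\item[(a)] graphs with $d_i\ge i+1-k$ for all $i<n/2$;
\item[(b)] digraphs with $d^+(v)+d^-(v)\ge n-k$ for all $v$.
\end{enumerate}
\end{theorem}

The same then holds below the more general conditions of Chv\'atal~\cite{Chvatal} and Meyniel~\cite{Meyniel}. Finally, Nash-Williams conjectured a directed form of P\'osa's theorem (see~\cite[Conjecture~3]{KOT}), by which a digraph is Hamiltonian if its sorted degree sequences satisfy $d_i^+,d_i^-\ge i+1$ for all $i<n/2$. Here a constant relaxation already makes the problem hard.

\begin{theorem}\label{thm:nphard}
\HC{} is $\mathsf{NP}$-complete on digraphs in which all indegrees are at least $n/2$ and $d_i^+\ge i-1$ for all $i$.
\end{theorem}

\subsection{Related work}

H\"aggkvist~\cite{Haggkvist} gave the first algorithm for minimum degree $n/2-k$, with running time $n^{O(k)}$. It was improved in~\cite{JKN} and~\cite{FGSS}, and the latter paper also treats cycles longer than twice the minimum degree. All three works concern undirected graphs, and large independent sets or small separators play the role that holes play here. For digraphs, Darbinyan~\cite{Darbinyan} characterized the non-Hamiltonian digraphs of even order $n$ with total degrees at least $n-1$ and in- and outdegrees at least $n/2-1$. We know of no earlier fixed-parameter algorithm for digraphs with in- and outdegrees at least $n/2-k$.

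Several of our techniques are borrowed. The marking step in Section~\ref{sec:kernel} adapts the matching argument behind the $3k$-vertex kernel of~\cite{JKN}, which is in turn based on crown reductions~\cite{CFJ}. The proof of Theorem~\ref{thm:structure} follows the stability method. Robust expanders are Hamiltonian by a theorem of K\"uhn, Osthus, and Treglown~\cite{KOT}, and the other digraphs have a partition that one balances by contracting a few paths. See DeBiasio et al.~\cite{DKMOT} for this method at in- and outdegree $n/2$. For oriented graphs, Liu and Zhao~\cite{LZ} use a similar division into cases, including a separate treatment of small degrees and an Euler tour argument like Lemma~\ref{lem:euler}. What we need in addition is an obstruction with no stray arcs whose size is within $O(k)$ of $n$, for every $k$ and however small the minimum degree is.

\section{Preliminaries}

Digraphs have no loops or parallel arcs, but may contain both $uv$ and $vu$. Unless stated otherwise, $D$ is a digraph with vertex set $V$ and $n=|V|$. We write $\delta^0(D)$ for the minimum of all in- and outdegrees. For $X,Y\subseteq V$ we view the \emph{pair} $(X,Y)$ as a bipartite graph. Its sides are the \emph{tails} $X$ and the \emph{heads} $Y$, and its edges are the $e(X,Y)$ arcs from $X$ to $Y$. A vertex of $X\cap Y$ appears on both sides, and its two copies are non-adjacent. A tail or head \emph{misses} its non-neighbors on the other side.

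A \emph{linear forest} $\Phi$ is a set of arcs forming vertex-disjoint paths. Untouched vertices count as one-vertex paths, so $\Phi$ has $n-|\Phi|$ paths. Their first vertices are the \emph{free heads} of $\Phi$, and their last vertices are the \emph{free tails}. An arc from a free tail to the free head of a different path can be added to $\Phi$. Thus
\begin{equation}\label{eq:greedy}
\text{at most $|\Phi|+1$ neighbors of a free tail or head are unusable for extending $\Phi$.}
\end{equation}
The \emph{contraction} $D/\Phi$ has the paths of $\Phi$ as vertices, with an arc from $R$ to $R'\ne R$ if $D$ has an arc from the end of $R$ to the start of $R'$. A Hamiltonian cycle of $D/\Phi$ gives one of $D$ that contains $\Phi$. By~\eqref{eq:greedy}, contraction lowers degrees by at most $|\Phi|+1$.

Besides K\H{o}nig's theorem on bipartite matchings, the kernel uses two known results.

\begin{lemma}[Ghouila-Houri~\cite{GH}]\label{lem:gh}
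If $n\ge2$ and $\delta^0(D)\ge n/2$, then $D$ is Hamiltonian.
\end{lemma}

A digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every $S\subseteq V$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbors in $S$.

\begin{lemma}[K\"uhn, Osthus, and Treglown {\cite[Theorem~16]{KOT}}]\label{lem:kot}
For every $\eta\in(0,1)$ there is $\tau\in(0,1)$ such that for every $\nu\in(0,\tau]$ there is $n_0$ with the following property. Every robust $(\nu,\tau)$-outexpander $D$ with $n\ge n_0$ and $\delta^0(D)\ge\eta n$ is Hamiltonian.
\end{lemma}

We next prove three simple lemmas that are used for both Theorem~\ref{thm:kernel} and Theorem~\ref{thm:structure}. In the first two, $p\ge1$ is a real number.

\begin{lemma}\label{lem:few}
Suppose that $n\ge18p$, that $\delta^0(D)\ge3p$, and that at most $p$ vertices have in- or outdegree below $2n/3$. Then $D$ is Hamiltonian.
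\end{lemma}

\begin{proof}
Call these at most $p$ vertices low. For each low vertex choose an in-neighbor and an out-neighbor, so that the chosen vertices are distinct and not low. This is possible, since each choice must avoid fewer than $3p$ vertices. We obtain a linear forest $\Phi$ with at most $2p$ arcs in which no path starts or ends at a low vertex. Hence $\delta^0(D/\Phi)\ge2n/3-2p-1\ge n/2$, and Lemma~\ref{lem:gh} applies to $D/\Phi$.
\end{proof}

A pair $(P,Q)$ is \emph{$p$-dense} if $|P|,|Q|\ge25p$, each of its vertices has at least $5p$ neighbors on the other side, and all but at most $p$ of its vertices miss at most a quarter of the other side. The following lemma is our substitute for the closure operation.

\begin{lemma}\label{lem:replace}
Let $(P,Q)$ be $p$-dense in $D$. Let $C$ be a Hamiltonian cycle of the complete digraph on $V$ with at least $\max\{|P|,|Q|\}-p$ arcs from $P$ to $Q$. Then all arcs of $C$ from $P$ to $Q$ can be replaced by arcs of $D$ from $P$ to $Q$, so that the result is again a single cycle through $V$.
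\end{lemma}

\begin{proof}
Deleting these arcs from $C$ leaves $N$ paths, each starting in $Q$ and ending in $P$, where $24p\le N\le\min\{|P|,|Q|\}$. Form a digraph $F$ on these paths as in the definition of contraction, using the arcs of $D$. At most $p$ vertices of $Q$ do not start a path, and at most $p$ vertices of $P$ do not end one. So each degree in $F$ is at least the corresponding degree in $(P,Q)$ minus $(p+1)$. It follows that $\delta^0(F)\ge3p$, and that all but at most $p$ vertices of $F$ have in- and outdegree at least $3N/4-2p\ge2N/3$. By Lemma~\ref{lem:few}, $F$ is Hamiltonian.
\end{proof}

A \emph{block system} on $U\subseteq V$ consists of two partitions $U=P_1\cup P_2=Q_1\cup Q_2$, with empty parts allowed. Its \emph{blocks} are the pairs $(P_1,Q_1)$ and $(P_2,Q_2)$. A \emph{link} of block $i$ is an ordered pair $uv$ of distinct vertices with $u\in P_i$ and $v\in Q_i$, whether or not it is an arc. A path that starts in $Q_i$ and ends in $P_j$ has \emph{type} $(i,j)$, and is \emph{mixed} if $i\ne j$. These terms apply in particular to single vertices of $U$.

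A linear forest is \emph{balanced} if all its paths start and end in $U$, and it has as many free tails in $P_1$ as free heads in $Q_1$. The second condition says that the types $(1,2)$ and $(2,1)$ occur equally often among its paths.

\begin{lemma}\label{lem:euler}
Fix a block system, and let $n\ge2$.
\begin{enumerate}
\item[(i)] If a Hamiltonian cycle contains a link, then deleting all its links leaves a balanced linear forest.
\item[(ii)] If a balanced linear forest has a mixed path, or if all its paths have the same type, then it can be completed by links to a cycle through $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), both the free tails in $P_1$ and the free heads in $Q_1$ are in bijection with the deleted links of block~1. For (ii), arrange the mixed paths cyclically with alternating types. Insert all paths of type $(1,1)$ after one path of type $(2,1)$, and all paths of type $(2,2)$ after one path of type $(1,2)$. Consecutive paths are now joined by links. If all paths have type $(i,i)$, any cyclic order works.
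\end{proof}

\section{Compressing the digraph (proof of Theorem~\ref{thm:kernel})}\label{sec:kernel}

In this section we use Theorem~\ref{thm:structure}, which is proved in Section~\ref{sec:structure}. Two digraphs are \emph{equivalent} if both or neither are Hamiltonian. A digraph is \emph{$q$-split} if it comes with a partition $V=B\cup U$ and a block system on $U$ such that every link is an arc, there is no arc from $P_1$ to $Q_2$, and
\[
|B|\le q,\qquad \bigl||P_1|-|Q_1|\bigr|\le q .
\]
Theorem~\ref{thm:kernel} follows by applying Lemma~\ref{lem:tosplit} and then Lemma~\ref{lem:shrink}.

\begin{lemma}\label{lem:tosplit}
Given a digraph $D$ as in Theorem~\ref{thm:kernel}, we can compute an equivalent $O(k)$-split digraph in polynomial time.
\end{lemma}

\begin{proof}
For $k'=1,2,\dots$, form the undirected graph of those non-arcs $uv$, $u\ne v$, for which $d^+(u)+d^-(v)<n-k'$, and compute a maximal matching in it. Stop when the matching has at most $k'$ edges. This happens for some $k'\le k$, and we rename $k'$ to $k$. Let $B_0$ be the set of matched vertices, so $|B_0|\le2k$. Let $D_0=D-B_0$, with vertex set $V_0$ and order $n_0$. The degree sums of non-arcs in $D_0$ are at least $n-k-2|B_0|\ge n_0-3k$, so $D_0$ is $3k$-Woodall.

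Put $m=(5c+4)k$ and $r=m+3k$, with $c$ from Theorem~\ref{thm:structure}. We may assume $n\ge10^6r$, as otherwise we take $B=V$. Compute a largest hole $(X,Y)$ of $D_0$. To do so, try all choices of one tail $x\in X$ and one head $y\in Y$, and find a largest independent set containing them in the bipartite graph $(V_0,V_0)$.

In each case below we specify $B$ and a block system on $U=V\setminus B$. We output the digraph $D^*$ obtained from $D$ by adding all links. Since $D\subseteq D^*$, it suffices to show that $D$ is Hamiltonian if $D^*$ has a Hamiltonian cycle $C$.

\medskip\noindent\emph{Case 1: $|X|+|Y|\le n_0-m$.} Let $B=B_0$ and $P_1=Q_1=V_0$.

\begin{claim}\label{cl:contract}
Let $F$ be an $N$-vertex $j$-Woodall digraph whose holes have size at most $N-\mu$, and let $xy$ be an arc of $F$. Then $F/\{xy\}$ is $(j+1)$-Woodall, and its holes have size at most $(N-1)-(\mu-2)$.
\end{claim}

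\begin{claimproof}
Let $z$ be the new vertex, which acts as $y$ when it is a tail and as $x$ when it is a head. Every degree drops by at most one, so the degree sums of non-arcs are at least $N-j-2=(N-1)-(j+1)$.

A hole that has $z$ on at most one side gives a hole of $F$ of the same size. The hole $(\{z\},\{z\})$ has the same size as the hole $(\{x\},\{x\})$ of $F$. In any other hole we can remove $z$ from a side with at least two vertices. So all holes have size at most $N-\mu+1$.
\end{claimproof}

Shortcut $C$ to a cycle on $V_0$, replacing each maximal subpath in $B_0$ by an arc from the preceding vertex to the following one. The shortcuts form a linear forest $\Phi$ with at most $2k$ arcs. Adding $\Phi$ to $D_0$ keeps it $3k$-Woodall and creates no holes. By Claim~\ref{cl:contract}, applied to one arc at a time, $(D_0+\Phi)/\Phi$ is $5k$-Woodall, and its holes are smaller than its order by at least $m-4k=5ck$. It is Hamiltonian by Theorem~\ref{thm:structure}. Hence $D_0+\Phi$ has a Hamiltonian cycle containing $\Phi$. Undoing the shortcuts gives a Hamiltonian cycle of $D$.

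\medskip
From now on $|X|+|Y|>n_0-m$. By reversing all arcs of $D$ if necessary, we may assume $|X|\le|Y|$, so $|Y|\ge2$. Write $\bar X=V_0\setminus X$ and $\bar Y=V_0\setminus Y$. Let $x\in X$ and $y\in Y$ be distinct. If $x$ misses $a$ heads of $\bar Y$ and $y$ misses $b$ tails of $\bar X$, then
\[
n_0-3k\le d^+_{D_0}(x)+d^-_{D_0}(y)=|\bar Y|+|\bar X|-a-b<n_0+m-a-b .
\]
So each $x\in X$ misses fewer than $r$ heads of $\bar Y$, and each $y\in Y$ with $X\ne\{y\}$ misses fewer than $r$ tails of $\bar X$. Moreover, $|X|-|\bar Y|=|Y|-|\bar X|$ has absolute value at most $r$.

\medskip\noindent\emph{Case 2: $|X|<2000r$.} The set $Y'=Y\setminus X$ contains all but at most $4001r$ vertices of $V_0$. In the pair $(Y',Y')$ every head misses fewer than $r$ tails, so at most $10r$ tails miss more than a tenth of the heads. Remove these vertices from $Y'$ to obtain $U$, and let $P_1=Q_1=U$. Then $|B|\le p:=4012r$, and $(U,U)$ is $p$-dense in $D$. The cycle $C$ has at least $|U|-|B|$ arcs inside $U$, so Lemma~\ref{lem:replace} turns it into a Hamiltonian cycle of $D$.

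\medskip\noindent\emph{Case 3: $|X|\ge2000r$.} At most $10r$ heads of $\bar Y$ miss more than a tenth of $X$, and at most $10r$ tails of $\bar X$ miss more than a tenth of $Y$. Let $B$ consist of these vertices and $B_0$, and put
\[
(P_1,Q_1)=(X\setminus B,\ \bar Y\setminus B),\qquad (P_2,Q_2)=(\bar X\setminus B,\ Y\setminus B).
\]
Then $|B|\le21r$ and $\bigl||P_i|-|Q_i|\bigr|\le21r$, and there is no arc from $P_1$ to $Q_2$. All four sets have at least $1900r$ elements, and every vertex of a block misses at most a quarter of the other side. So both blocks are $42r$-dense in $D$.

On $C$, the successor of a vertex of $P_1$ lies in $Q_1\cup B$, and the predecessor of a vertex of $Q_2$ lies in $P_2\cup B$. Thus $C$ has at least $|P_1|-21r$ links of block~1 and at least $|Q_2|-21r$ links of block~2. Applying Lemma~\ref{lem:replace} to each block in turn gives a Hamiltonian cycle of $D$.
\end{proof}

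\begin{lemma}\label{lem:shrink}
Given a $q$-split digraph $D$, with $q\ge1$ an integer, we can compute an equivalent digraph on $O(q)$ vertices in polynomial time.
\end{lemma}

\begin{proof}
We may assume $n>1000q$. In the first two steps we move some vertices from $U$ to $B$, and restrict the block system to what remains of $U$.

\medskip\noindent\emph{Step 1: cross arcs.} The only arcs inside $U$ that are not links go from $P_2$ to $Q_1$. Call them \emph{cross arcs}. Greedily collect a set $Z$ of vertex-disjoint cross arcs, until $Z$ is maximal or $|Z|=11q$. If $|Z|=11q$, delete all cross arcs outside $Z$.

To see that this deletion is safe, let $C$ be a Hamiltonian cycle with $j\ge1$ cross arcs. At least $|P_1|-q\ge|Q_1|-2q$ vertices of $Q_1$ are entered by links of $C$, so $j\le2q$. At most $2q$ arcs of $C$ meet $B$. By Lemma~\ref{lem:euler}(i), the non-links of $C$ form a balanced linear forest $\Phi$, and $|\Phi|\le4q$. At least $3q>j$ arcs of $Z$ are therefore vertex-disjoint from the arcs of $\Phi$. Call them available.

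Replace the cross arcs of $\Phi$ by $j$ available arcs. If some available arc has a mixed endpoint, leave one such arc unused. The new forest is balanced, and it has a mixed path. Indeed, either the mixed endpoint is such a path, or each new arc goes from a vertex of type $(2,2)$ to a vertex of type $(1,1)$. By Lemma~\ref{lem:euler}(ii), the digraph is still Hamiltonian after the deletion.

Whether or not we deleted arcs, every cross arc now shares a vertex with an arc of $Z$. Move the endpoints of $Z$ to $B$. Then $|B|\le23q$, and every arc inside $U$ is a link.

\medskip\noindent\emph{Step 2: mixed vertices.} If $U$ has more than $2|B|$ mixed vertices, do nothing. Otherwise move them all to $B$, so that $P_i=Q_i$ for both $i$. If after this move some $P_i$ has at most $|B|$ vertices, move one such set to $B$ as well. Now $|B|\le138q$, we still have $\bigl||P_1|-|Q_1|\bigr|=O(q)$, and one of the following holds:
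\begin{enumerate}
\item[(a)] there are more than $2|B|$ mixed vertices;
\item[(b)] there are no mixed vertices, and $|P_1|,|P_2|>|B|$;
\item[(c)] all vertices of $U$ have the same type $(i,i)$.
\end{enumerate}

\noindent\emph{Step 3: marking.} For each $b\in B$ and $i\in\{1,2\}$ create two \emph{slots}. Join the slot $(b,i,+)$ to the out-neighbors of $b$ in $Q_i$, and the slot $(b,i,-)$ to the in-neighbors of $b$ in $P_i$. Compute a maximum matching $M$ in this bipartite graph between the slots and $U$. \emph{Mark} the at most $4|B|$ matched vertices of $U$.

\begin{claim}\label{cl:mark}
If $D$ is Hamiltonian, then it has a balanced linear forest $\Phi'$ whose arcs avoid all unmarked vertices of $U$, and which has a mixed path in cases (a) and (b).
\end{claim}

\begin{claimproof}
Let $C$ be a Hamiltonian cycle, and let $\Phi$ consist of its at most $2|B|<n$ arcs that meet $B$. By Lemma~\ref{lem:euler}(i), $\Phi$ is a balanced linear forest. Each arc of $\Phi$ between $B$ and $U$ belongs to one slot, and different arcs belong to different slots.

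By K\H{o}nig's theorem, the slot graph has a vertex cover $K$ consisting of exactly one end of each edge of $M$. For every arc of $\Phi$ whose slot lies in $K$, replace its endpoint in $U$ by the $M$-partner of the slot. Keep the other arcs, and call the result $\Phi'$.

The new endpoints are distinct, marked, and outside $K$. The endpoints in $U$ of the kept arcs lie in $K$, and so are also marked. Hence each new endpoint meets just one arc of $\Phi'$. It follows that all in- and outdegrees in $\Phi'$ are at most one, and that a cycle in $\Phi'$ would consist of kept arcs. So $\Phi'$ is a linear forest. It is balanced, because the vertices of $B$ remain interior, and the numbers of arcs with tail in $P_1$ and with head in $Q_1$ are unchanged.

In case (a), the arcs of $\Phi'$ touch at most $2|B|$ vertices of $U$, so some mixed vertex is a path by itself. In case (b), $C$ contains links of both blocks, so $\Phi$ has a mixed path. Passing to $\Phi'$ cuts this path at some vertices of $U$, and replaces some ends of the pieces by vertices of the same type. Since no vertex is mixed, one of the pieces is mixed.
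\end{claimproof}

\noindent\emph{Step 4: deletion.} While some type $(i,i)$ has more than $|B|+2$ unmarked vertices, delete one of them. While both mixed types have more than $|B|+2$ unmarked vertices, delete one of each. Let $D'$ be the result. The numbers of vertices of the two mixed types differ by $\bigl||P_1|-|Q_1|\bigr|=O(q)$, so $D'$ has $O(q)$ vertices.

Suppose that $D$ is Hamiltonian. The forest $\Phi'$ of Claim~\ref{cl:mark} is also a balanced linear forest of $D'$. In cases (a) and (b) it still has a mixed path, since we never delete the last unmarked mixed vertex. In case (c) all its paths have the same type. By Lemma~\ref{lem:euler}(ii), $D'$ is Hamiltonian.

Conversely, let $C'$ be a Hamiltonian cycle of $D'$. If a vertex of type $(i,j)$ was deleted, then more than $|B|$ vertices of this type remain, so $C'$ has a link of block $j$. A deleted vertex of type $(j,j)$ can be inserted into any link of block $j$. A deleted pair of mixed vertices can be inserted, in the appropriate order, into any link. Each insertion creates a new link of the block that was used, so all deleted vertices can be inserted.
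\end{proof}

\section{Digraphs without large holes (proof of Theorem~\ref{thm:structure})}\label{sec:structure}

Throughout this section, $D$ is $k$-Woodall and all its holes have size at most $n-m$, where $m=ck$ and $c\ge10^9$. For every vertex $v$, the pairs $(\{v\},V\setminus N^+(v))$ and $(V\setminus N^-(v),\{v\})$ are holes. Therefore
\begin{equation}\label{eq:mindeg}
\delta^0(D)>m .
\end{equation}
Fix $\eps=10^{-4}$ and $\eta=10^{-8}$. A pair $(X,Y)$ with $s=\min\{|X|,|Y|\}\ge1$ is a \emph{near-hole} if
\[
|X|+|Y|\ge n-\eps s\qquad\text{and}\qquad e(X,Y)\le(\eps s)^2 .
\]
The errors are measured against the smaller side, which may be tiny compared with $n$. We first show that a near-hole yields a Hamiltonian cycle. We then show that $D$ is Hamiltonian or has a near-hole, by an exchange argument if $\delta^0(D)$ is small and by Lemma~\ref{lem:kot} otherwise.

\begin{lemma}\label{lem:nearhole}
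If $D$ has a near-hole, then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a near-hole with smaller side of size $s$, and put $t=\eps s$ and $p=130t$. Some vertex on the smaller side has at most $t$ neighbors on the larger side, and the complement of the larger side has at most $s+t$ elements. So $m<s+2t$ by~\eqref{eq:mindeg}, which gives $t\ge k\ge1$.

\begin{claim}\label{cl:blocks}
There is a block system on $V$ in which both blocks are $p$-dense, all four parts have at least $s-64t$ elements, and $\bigl||P_1|-|Q_1|\bigr|\le123t$.
\end{claim}

\begin{claimproof}
Discard from each side of $(X,Y)$ the at most $t$ vertices with more than $t$ neighbors on the other side. Keeping the names, we have $|X|,|Y|\ge s-t$ and $|X|+|Y|\ge n-3t$. Write $\bar X=V\setminus X$ and $\bar Y=V\setminus Y$. Vertices of $X$ have outdegree at most $|\bar Y|+t$, and vertices of $Y$ have indegree at most $|\bar X|+t$. Since $D$ is $k$-Woodall and $k\le t$,
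\begin{equation}\label{eq:forced}
\begin{aligned}
d^+(u)&\ge|X|-2t&&\text{if $u$ misses at least two heads of $Y$,}\\
d^-(v)&\ge|Y|-2t&&\text{if $v$ misses at least two tails of $X$.}
\end{aligned}
\end{equation}
In particular, each $x\in X$ has at least $|X|-3t$ out-neighbors in $\bar Y$, while $|\bar Y|\le|X|+3t$. So $x$ misses at most $6t$ heads of $\bar Y$, and $\bigl||X|-|\bar Y|\bigr|\le3t$. Symmetrically, each $y\in Y$ misses at most $6t$ tails of $\bar X$.

Start with the blocks $(X,\bar Y)$ and $(\bar X,Y)$, whose sides have at least $s-4t$ elements. Call a tail or head \emph{poor} if it misses more than a tenth of the other side of its block. By counting missing edges, the poor vertices are at most $60t$ heads of $\bar Y$ and at most $60t$ tails of $\bar X$. By~\eqref{eq:forced}, each of them has at least $s-3t$ neighbors in the pair $(V,V)$.

Simultaneously move to the other block every poor tail or head that has fewer than $s/3$ neighbors in its own block. Each part changes by at most $60t$ elements, which gives the stated bounds on the sizes. Every poor vertex now has at least $s/3-60t\ge5p$ neighbors in its block. Every other vertex misses at most a quarter of the other side of its block. As $s-64t\ge25p$ and $120t\le p$, both blocks are $p$-dense.
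\end{claimproof}

From now on we use only the properties in Claim~\ref{cl:blocks}, which are symmetric in the two blocks. So we may assume that $d:=|P_1|-|Q_1|=|Q_2|-|P_2|$ is nonnegative. Note that $d+3<p$.

\begin{claim}\label{cl:balance}
$D$ has a linear forest consisting of $d+3$ arcs from $P_1$ to $Q_2$.
\end{claim}

\begin{claimproof}
We work in the bipartite graph $H=(P_1,Q_2)$. Call a vertex of $H$ \emph{heavy} if its degree in $H$ is at least $2p$. Let $W$ consist of $d+3$ heavy vertices, or of all of them if there are fewer, and put $h=d+3-|W|$.

It suffices to find a linear forest of $h$ arcs in $H-W$. Indeed, we can then add one arc at each member of $W$ in turn, with its other end outside $W$. By~\eqref{eq:greedy}, at most $2(d+3)<2p$ neighbors are excluded at each step. We may thus assume $h>0$, so that $W$ contains all heavy vertices.

Let $Z$ be a minimum vertex cover of $H-W$. If $|Z|\ge2h$, then $H-W$ has a matching with $2h$ edges. In $D$ these edges form disjoint paths and cycles, and each cycle has at least two arcs. Removing one arc from each cycle leaves a linear forest with at least $h$ arcs.

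Suppose that $|Z|<2h$. Then $|W|+|Z|<2p$, so removing $W$ and $Z$ from $H$ leaves a hole $(X',Y')$ with $|X'|,|Y'|\ge s/2$. Since $|P_1|+|Q_2|=n+d$, its size is
\[
n+d-|W|-|Z|>n-h-3 .
\]
Hence $h>m-3\ge2k+6$. No vertex of $Z$ is heavy, so $Z$ meets fewer than $4ph$ edges of $H$. Thus fewer than $16p$ vertices of the hole have $h/4$ or more neighbors in $Z$. As $s/2>16p+2$, there are distinct $x\in X'$ and $y\in Y'$ with fewer than $h/4$ neighbors in $Z$ each. Then $xy$ is not an arc, and
\[
d^+(x)+d^-(y)<|Q_1|+|P_2|+|W|+\frac h2=n-d+|W|+\frac h2=n+3-\frac h2<n-k .
\]
This contradicts the assumption that $D$ is $k$-Woodall.
\end{claimproof}

We now construct a balanced linear forest $\Phi$ that has a mixed path and at most $p$ arcs.

If there is a mixed vertex $v$, take the forest of Claim~\ref{cl:balance}. Delete its at most two arcs at $v$, and then further arcs until exactly $d$ remain. The result is balanced, and $v$ is a mixed path.

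If there is no mixed vertex, then $P_i=Q_i$ for both $i$, and $d=0$. Claim~\ref{cl:balance} gives three vertex-disjoint arcs from $P_1$ to $P_2$. With the blocks exchanged, it gives an arc from $P_2$ to $P_1$, which is disjoint from one of those three. These two disjoint arcs form $\Phi$.

By Lemma~\ref{lem:euler}(ii), $\Phi$ can be completed by links to a cycle through $V$. This cycle has at least $\max\{|P_i|,|Q_i|\}-|\Phi|$ links of block $i$. Applying Lemma~\ref{lem:replace} to each block in turn gives a Hamiltonian cycle of $D$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\delta^0(D)\le\eta n$, then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Put $a=\delta^0(D)$ and $\gamma=10^{-6}$. By~\eqref{eq:mindeg} we have $a>10^9$ and $1\le k\le\gamma a$. Reversing all arcs if necessary, let $u_0$ be a vertex of outdegree $a$, and let $N_0=N^+(u_0)\cup\{u_0\}$.

Every $v\notin N_0$ has indegree at least $n-a-k$. So at most $(a+k)n$ edges are missing from the pair $(V,V\setminus N_0)$. For $h\le3n/4$, the number of vertices of outdegree below $h$ is therefore at most
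\[
\frac{(a+k)n}{n-a-1-h}.
\]
This is at most $(1+2\gamma)a$ for $h=30a$, and at most $5a$ for $h=3n/4$. All vertices of indegree below $3n/4$ lie in $N_0$. Let
\[
L=\{u: d^+(u)<30a\},\qquad M=\{v:d^-(v)<30a\}.
\]
We have shown that $|L|,|M|\le(1+2\gamma)a$, and that at most $7a$ vertices have in- or outdegree below $3n/4$. Moreover, $uv$ is an arc for all distinct $u\in L$ and $v\in M$, because $60a<n-k$. These facts are symmetric under reversing all arcs and exchanging $L$ with $M$, and we make no further use of $u_0$.

For a linear forest $\Phi$, let $f(\Phi)$ be the number of free tails in $L$ plus the number of free heads in $M$. Choose $\Phi$ to minimize the \emph{cost} $|\Phi|+2f(\Phi)$.

\begin{claim}\label{cl:cost}
$|\Phi|\le(1+12\gamma)a$.
\end{claim}

\begin{claimproof}
We build a forest of at most this cost, starting with no arcs. Let $\ell$ be the larger of the two summands of $f$. As long as $\ell\ge2$ and the forest has at most $a-2$ arcs, we can decrease $\ell$ by adding an arc. If both summands are positive, we join a free tail in $L$ to a free head in $M$ on a different path. If one summand is zero, we use~\eqref{eq:greedy} and $\delta^0(D)=a$. At the end there are fewer than $a$ arcs, and $\ell\le2\gamma a+1\le3\gamma a$. So the cost is at most $a+12\gamma a$.
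\end{claimproof}

Suppose that $f(\Phi)=0$. Contracting $\Phi$ lowers the order and all degrees by at most $2a$. So $\delta^0(D/\Phi)\ge28a$, and all but at most $7a$ vertices of $D/\Phi$ have in- and outdegree at least $3n/4-2a\ge2n/3$. By Lemma~\ref{lem:few} with $p=7a$, the digraph $D/\Phi$ is Hamiltonian, and so is $D$.

Otherwise, by symmetry, there is a free tail $u\in L$. Let $R$ be the path ending at $u$, and let $Y$ be the set of all free heads of $\Phi$. The only possible out-neighbor of $u$ in $Y$ is the start of $R$, since an arc to any other free head would lower the cost. Hence the set
\[
A=\{xw\in\Phi : w\in N^+(u)\}
\]
has at least $a-1$ arcs. Call $xw\in A$ \emph{loose} if $x\notin L$, or if $x$ has at least three out-neighbors in $Y$.

\begin{claim}\label{cl:loose}
At most two arcs of $A$ are loose.
\end{claim}

\begin{claimproof}
Suppose that a loose arc $xw$ lies on a path $R'\ne R$. Replace $xw$ by $uw$. If $x\in L$, also add an arc from $x$ to a vertex of $Y$ other than the start of $R'$. This gives a linear forest with smaller $f$ and at most one more arc, so the cost drops. Thus all loose arcs lie on $R$.

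If there are three loose arcs, then two of them, $x_1w_1$ and $x_2w_2$ in this order along $R$, have both tails in $L$ or both tails outside $L$. Deleting these two arcs cuts $R$ into a path $R_1$ ending at $x_1$, a path $R_2$ from $w_1$ to $x_2$, and a path $R_3$ from $w_2$ to $u$. Add the arc $uw_1$, which leaves the paths $R_1$ and $R_3R_2$.
\begin{itemize}
\item If $x_1,x_2\notin L$, stop. There is one arc fewer. Also $f$ has not increased, since $u$ no longer contributes and only $w_2$ can newly contribute.
\item If $x_1,x_2\in L$ and $w_2\in M$, add the arc $x_1w_2$, forming $R_1R_3R_2$. Then add an arc from $x_2$ to a vertex of $Y$ other than the start of $R$.
\item If $x_1,x_2\in L$ and $w_2\notin M$, add arcs from $x_1$ and $x_2$ to two distinct vertices of $Y$ other than the start of $R$.
\end{itemize}
In the last two cases we obtain a linear forest with one more arc than $\Phi$ and smaller $f$. So the cost drops in all three cases, a contradiction.
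\end{claimproof}

Let $X$ be the set of tails of the arcs of $A$ that are not loose. By Claims~\ref{cl:cost} and~\ref{cl:loose}, we have $a-3\le|X|\le2a\le|Y|$, and
\[
|X|+|Y|\ge a-3+n-|\Phi|\ge n-15\gamma a\ge n-\eps|X| .
\]
Also $e(X,Y)\le2|X|\le(\eps|X|)^2$, since $|X|\ge2\cdot10^8$. Thus $(X,Y)$ is a near-hole, and Lemma~\ref{lem:nearhole} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $\tau$ from Lemma~\ref{lem:kot} for our $\eta$. Put $\nu=(\eps\tau/2)^2$, take the corresponding $n_0$, and let $c=\max\{10^9,n_0\}$. Then $n\ge n_0$ by~\eqref{eq:mindeg}. By Lemmas~\ref{lem:small} and~\ref{lem:kot}, we may assume that $\delta^0(D)\ge\eta n$ and that $D$ is not a robust $(\nu,\tau)$-outexpander.

So there is a set $X$ with $\tau n<|X|<(1-\tau)n$ such that the set $Y$ of vertices with fewer than $\nu n$ in-neighbors in $X$ satisfies $|Y|>n-|X|-\nu n$. Then $s=\min\{|X|,|Y|\}\ge\tau n/2$. It follows that $|X|+|Y|\ge n-\nu n\ge n-\eps s$ and $e(X,Y)\le\nu n^2\le(\eps s)^2$. Hence $(X,Y)$ is a near-hole, and $D$ is Hamiltonian by Lemma~\ref{lem:nearhole}.
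\end{proof}

\section{Other degree conditions (proofs of Theorems~\ref{thm:nokernel} and~\ref{thm:nphard})}

For the kernel lower bounds we use AND-composition, in the following form.

\begin{lemma}[Drucker~\cite{Drucker}; see also~\cite{BJK}]\label{lem:and}
Suppose that any $t$ instances of an $\mathsf{NP}$-hard graph problem, all of the same order $r$, can be combined in polynomial time into one instance of a parameterized problem $\Pi$, which has parameter $r^{O(1)}$ and is a yes-instance if and only if all $t$ inputs are. Then $\Pi$ has no polynomial kernel unless $\collapse$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nokernel}]
(a) We start from \textsc{Hamiltonian Path} in bipartite graphs with equal sides. This is $\mathsf{NP}$-hard by a reduction from \HC{} in such graphs~\cite{GJ}: duplicate a vertex, attach a pendant vertex to one copy, and attach a pendant path on two new vertices to the other.

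Let $F_1,\dots,F_t$ be instances with $r$ vertices on each side. Let $H_j$ consist of two disjoint copies of $F_j$, with sides $A_j$ and $B_j$ of size $2r$. Take the disjoint union of the $H_j$ and two new vertices $b$ and $z$. Make $\{b,z\}\cup B_1\cup\dots\cup B_t$ a clique. For each $j$, join all of $A_j$ to all of $S_j=\{b\}\cup B_1\cup\dots\cup B_{j-1}$.

The resulting graph $G$ has $n=4rt+2$ vertices. The clique vertices have degree at least $n/2$, and the $2r$ vertices of $A_j$ have degree at least $2r(j-1)+1$. So $d_i\ge i+1-2r$ for all $i<n/2$, and we can take $k=2r$.

Let $C$ be a Hamiltonian cycle of $G$. The set $A_1\cup\dots\cup A_j$ is independent, so it meets $4rj$ edges of $C$. Each of them meets $S_j$ or lies in $H_j$, and at most $2|S_j|=4r(j-1)+2$ meet $S_j$. Hence $C$ has at least $4r-2$ edges in $H_j$. It has at most $2r-1$ edges in each copy of $F_j$, so equality holds, and these edges form a Hamiltonian path of $F_j$.

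Conversely, suppose that the two copies of each $F_j$ have Hamiltonian paths. Each such path has one end in $A_j$ and one in $B_j$. Start with the one-vertex path $b$. For $j=1,\dots,t$, attach the two paths of $H_j$ by their ends in $A_j$ to the two ends of the current path, which lie in $S_j$. Finally, close the cycle through $z$. Lemma~\ref{lem:and} now applies.

\medskip
(b) Let $F_1,\dots,F_t$ be $r$-vertex digraphs with specified vertices $x_j\ne y_j$, where the question is whether $F_j$ has a Hamiltonian path from $x_j$ to $y_j$. This problem is $\mathsf{NP}$-hard~\cite{GJ}. Let $V_j=V(F_j)\cup\{w_j\}$ with a new vertex $w_j$, and add two more sets $V_0=\{y_0\}$ and $V_{t+1}=\{x_{t+1}\}$. Keep the arcs of each $F_j$, add $y_jx_{j+1}$ for $0\le j\le t$, and add all arcs from $V_j$ to $V_i$ for $i<j$. Every vertex is adjacent to all vertices outside its own set, so we can take $k=r+1$.

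If all the required paths exist, we follow them in order from $y_0$ to $x_{t+1}$, and return through $w_t,\dots,w_1$. Conversely, let $C$ be a Hamiltonian cycle. The only arc leaving $V_0\cup\dots\cup V_j$ is $y_jx_{j+1}$, so $C$ uses this arc and enters this union exactly once. For $1\le j\le t$, it follows that $C$ enters $V_j$ once from $V_{j-1}$ and at most once from a later set. So $C$ meets $V_j$ in at most two paths. One of them is the single vertex $w_j$. The other covers $F_j$ and runs from $x_j$ to $y_j$. Again Lemma~\ref{lem:and} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nphard}]
Membership in $\mathsf{NP}$ is clear. We reduce from satisfiability of formulas with clauses $C_1,\dots,C_q$ of at most three literals, in which the clauses containing any given literal form a nonempty interval. Hardness results of this kind are known~\cite{AP,Arkin}, and we include a short derivation.

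Start from the $\mathsf{NP}$-hard case in which clauses have at most three literals and variables have at most three occurrences~\cite{Tovey}, and eliminate pure literals. Replace each occurrence of a literal by a new unnegated variable. For each two new variables $o,o'$ that stand for opposite literals, add the clause $\neg o\vee\neg o'$. Each old variable gives one or two such clauses, which we list consecutively. The new formula has the required form, and is satisfiable if and only if the old one is.

\medskip\noindent\emph{Construction.} Each vertex $v$ will have two levels $\alpha(v),\beta(v)\in\{1,\dots,q+1\}$. Create a vertex for each literal. If $\lambda$ occurs exactly in $C_i,\dots,C_j$, put $\alpha(\lambda)=i$ and $\beta(\neg\lambda)=j+1$. For each $i\le q$, at most three literals have $\alpha=i$ and at most three have $\beta=i$. Then add the following vertices:
\begin{itemize}
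\item for each $i\le q$, \emph{fillers} with $(\alpha,\beta)=(i,q+1)$, until exactly four vertices have $\alpha=i$;
\item for each $i\le q$, vertices with $(\alpha,\beta)=(q+1,i)$, until exactly four vertices have $\beta=i$, or exactly three if $i=1$;
\item vertices with $\alpha=\beta=q+1$, until at least $n/2+1$ of all $n$ vertices have $\alpha=q+1$.
\end{itemize}
For $i\le q$ there are now $4i$ vertices with $\alpha\le i$ and $4i-1$ vertices with $\beta\le i$, and there is a filler with $\alpha=i$. Add an \emph{ordinary} arc $uv$ whenever $u\ne v$ and $\beta(v)\le\alpha(u)$. For each literal $\lambda$, add the \emph{arc of $\lambda$}, which goes from $\lambda$ to $\neg\lambda$. Say that an arc $uv$ \emph{crosses} $i$ if $\alpha(u)\le i<\beta(v)$. The arcs crossing $i$ are exactly the arcs of the literals of $C_i$.

Vertices with $\alpha=q+1$ have outdegree $n-1$, so all indegrees are at least $n/2$. A vertex with $\alpha=i\le q$ has outdegree at least $4i-1$: a filler has that many ordinary arcs, and a literal has at least $4i-2$ ordinary arcs and its own arc. Hence $d_j^+\ge j-1$ for all $j$.

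\medskip\noindent\emph{Correctness.} For each $i\le q$, a Hamiltonian cycle must contain an arc crossing $i$, because more vertices have $\alpha\le i$ than $\beta\le i$. It cannot contain the arcs of both $\lambda$ and $\neg\lambda$, as these form a 2-cycle. So making true the literals whose arcs it uses satisfies the formula.

Conversely, take a satisfying assignment, and let $\Phi$ consist of the arcs of the true literals. These arcs are vertex-disjoint. For $i=1,\dots,q$ we extend the linear forest $\Phi$ by an ordinary arc from each free tail with $\alpha=i$, treating literals before fillers.

Consider the step for a tail $u$, and let $\rho\ge1$ be the current number of free tails with $\alpha\le i$. There are $4i-\rho$ arcs of $\Phi$ whose tail has $\alpha\le i$. They include all arcs of $\Phi$ whose head has $\beta\le i$, and also at least one arc crossing $i$. So the number of free heads with $\beta\le i$ is at least $(4i-1)-(4i-\rho-1)=\rho$. If $u$ is a literal, then a filler is still waiting, so $\rho\ge2$, and one of these heads is not on the path of $u$. If $u$ is a filler, then $\beta(u)=q+1$ and no arc of $\Phi$ enters $u$, so any of these heads can be used.

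In the end every free tail has $\alpha=q+1$, and so has an arc to every other vertex. The paths of $\Phi$ can therefore be joined into a Hamiltonian cycle.
\end{proof}

\section{Remarks and open questions}

Among the classical conditions considered here, those of Dirac, Ore, and Woodall admit linear kernels, while those of P\'osa, Chv\'atal, Ghouila-Houri (for total degree), and Meyniel admit no polynomial kernel unless $\collapse$. We have treated the decision problem only. Theorem~\ref{thm:kernel} also applies to \textsc{Hamiltonian Path}, since adding a vertex with arcs to and from all others preserves its hypothesis.

The constant in our kernel is very large, and we have not computed it, as it depends on Lemma~\ref{lem:kot}. In particular, we do not improve the constant $3$ or the deterministic base $30^6$ that~\cite{JKN} obtains in its two special cases. The order of the kernel is linear in the constant $c$ of Theorem~\ref{thm:structure}, so it would be useful to know the best value of $c$. The theorem fails for $c=1$. To see this, join a $k$-clique completely to a perfect matching on $2k+2$ vertices, and direct all edges both ways. This digraph is $k$-Woodall and its holes have size at most $2k+2=n-k$. It is not Hamiltonian, since deleting the clique leaves $k+1$ components.

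Theorem~\ref{thm:nokernel} excludes polynomial kernels but not fixed-parameter algorithms, and we have not been able to transfer Theorem~\ref{thm:nphard} to undirected graphs. We expect that the undirected problem is tractable.

\begin{conjecture}
On graphs with $d_i\ge i+1-k$ for all $i<n/2$, \HC{} can be decided in time $2^{O(k)}n^{O(1)}$.
\end{conjecture}

The same question can be asked for digraphs of minimum total degree $n-k$.

\end{document}
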